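\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}^{\mathrm{even}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fr}{\mathrm{Fr}}
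\newcommand{\ve}{\varepsilon}

\title[Configuration space integrals for topological disk bundles]
{A short construction of configuration space integrals for topological disk bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Xie showed that Kontsevich's configuration space integrals extend from
smooth $D^4$-bundles to framed topological ones, and deduced that
$\pi_{k+4}(\Top(4))\otimes\bQ$ surjects onto the homology of trivalent graphs
with $2k$ vertices. We give a short proof of their theorem. In place of a
compactified configuration space we use a larger space, in which every point
chooses its own chart. This space is not a manifold, but a dilation argument
gives it a canonical fundamental cycle. One propagator on pairs of points then
defines the invariant as a mapping degree.
\end{abstract}

\maketitle

\section{Introduction}

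The group $\Diff_\partial(D^n)$ is contractible for $n\le 3$, by theorems of
Smale \cite{Smale} and Hatcher \cite{Hatcher}. Watanabe \cite{Wa18,Wa21} proved
that $\Diff_\partial(D^4)$ is not. His invariants were Kontsevich's
configuration space integrals \cite{Kontsevich}, which attach a characteristic
class $I_\eta$ of framed smooth disk bundles to each graph cohomology class
$\eta$. The trivalent classes together define a map $I$ from
$\pi_k(\BDiff^{\Fr}_\partial(D^4))\otimes\bQ$ to the graph homology $\cA_k$,
and Watanabe showed that this map is onto.

Every disk bundle is topologically trivial, so these integrals see something of
the smooth structure. Knudsen and Kupers \cite{KK} asked how much.

\begin{Question}
Is $I$ determined by the \emph{formal smooth structure} of a bundle, that is, by
the vector bundle structure on its vertical tangent microbundle?
\end{Question}

Lin and Xie \cite{LX} answered this by the following theorem, the main result of
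their paper. Here $\Top(4)$ is the group of homeomorphisms of $(\bR^4,0)$, and
$m\colon\BDiff^{\Fr}_\partial(D^4)\to\Omega^4\Top(4)$ is the scanning map. The
other terms are recalled in Section~\ref{sec:prelim}.

\begin{Theorem}[Lin--Xie]\label{thm:main}
Let $\eta\in H^n(\cG)$ be a graph cohomology class.
\begin{enumerate}
\item A framed topological disk bundle $E$ over any space $B$ has a class
$I^{\Top}_\eta(E)\in H^n(B;\bQ)$, linear in $\eta$ and natural under pullback.
In particular, its value on a closed oriented base is a framed cobordism
invariant.
\item The invariant $I^{\Top}_\eta$ is also defined for formally smooth disk
bundles over $S^n$.
\item In both cases $I^{\Top}_\eta=I_\eta$ when the bundle is smooth.
\item The trivalent classes induce a surjection $I^{\Top}$ for which the
following diagram commutes:
\[
\begin{tikzcd}
\pi_k(\BDiff^{\Fr}_\partial(D^4))\otimes\bQ \arrow[r,"m_*"]\arrow[rd,"I"'] &
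\pi_{k+4}(\Top(4))\otimes\bQ \arrow[d,"I^{\Top}"]\\
& \cA_k .
\end{tikzcd}
\]
\end{enumerate}
\end{Theorem}

We refer to \cite{LX} for the applications to $\Homeo(S^4)$, to
Miller--Morita--Mumford classes and to spaces of smooth structures. Our purpose
is to simplify the proof.

The proof in \cite{LX}, the only one we know of, constructs Fulton--MacPherson
compactifications for a topological bundle. It chooses compatible ``observer''
functions by induction over the diagonals, and shows that the result is a
stratified manifold with the expected faces. Permuting and forgetting points do
not extend to these manifolds. The argument therefore continues with an
inductive system of propagators, a complex of decorated graphs, and an
integration theory for \v Cech cochains. None of these constructions is needed
below. Two observations replace them: the observers can be left as free
variables, and fundamental cycles then exist for a formal reason.

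We use no result of \cite{LX}, but we take two ideas from it. One is to view
colliding points in the chart of a common observer. The other is to use maps to
$S^3$ as propagators, after composing with a map of nonzero degree.
Lemma~\ref{lem:vanish} is Kontsevich's \cite{Kontsevich}. The interpretation of
the integrals as degrees goes back to Kuperberg and Thurston \cite{KT}, and
Chen \cite{Chen} gave a topological construction from the blown-up two-point
configuration bundle. The chains of Lemma~\ref{lem:mu} are the well-known
$L_\infty$-structure on the Fulton--MacPherson operad \cite{GJ,Markarian}.
Modules over this operad are used to study configuration space integrals of
smooth manifolds and bundles in \cite{CW,Prigge}. Our target $K$ is a symmetric
form of Sinha's choose-two operad \cite{Sinha2}. Finally, our dilation argument
is an elementary relative of the Alexander trick for configuration categories
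of Boavida de Brito and Weiss \cite{BW}.

\subsection*{Organization of the paper}
Section~\ref{sec:sketch} outlines the proof and Section~\ref{sec:prelim}
collects the background. Sections~\ref{sec:cycles} and~\ref{sec:prop} construct
the fundamental cycle and the propagator. We define $I^{\Top}$ in
Section~\ref{sec:integral}, compare it with $I$ in Section~\ref{sec:compare},
and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:end}.

\section{Sketch of the argument}\label{sec:sketch}

Trivialize the bundle topologically as $B\times\bR^4$. A framing is then a
family of charts $\phi_y$ centered at the points $y$ of the fibers. We give each
point $x_i$ of a configuration an observer $y_i$ near it. Points may collide
only if they have the same observer $y$, and the collision is recorded in the
chart $\phi_y$. These observed configurations form a space $X_V$, where $V$ is
the set of labels. It has the homology of the ordinary configuration space. One
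can permute its points, forget them, and insert infinitesimal configurations.

Stokes' theorem needs only chains $c_V$ whose boundaries, away from infinity,
are the sums of all insertions into the smaller chains. Dilation pushes any
family of configurations of at least two points to infinity. So $X_V$ is acyclic
relative to infinity when $|V|\ge2$. Starting from a cycle in $B$, the chains
$c_V$ therefore exist and are unique up to homology.

A propagator is a map from observed pairs to $S^3$. A graph with $q$ edges then
maps $c_V$ to the smooth manifold $(S^3)^q$, where all integration takes place.
For a graph cocycle the boundaries cancel outside a set of codimension two, and
the resulting degree is $I^{\Top}_\eta$. If the bundle is smooth, uniqueness
lets us take for $c_V$ the fundamental chains of the usual compactifications.
This gives $I^{\Top}_\eta=I_\eta$.

\section{Preliminaries}\label{sec:prelim}

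Chains and homology have rational coefficients.

\subsection{Framings}\label{sec:framings}
A \emph{disk bundle} is a bundle with structure group $\Homeo_\partial(D^4)$. We
always extend it by a product bundle to an $\bR^4$-bundle $E\to B$. A
\emph{framing} is a trivialization of the vertical tangent microbundle, and a
\emph{formal smooth structure} is a vector bundle structure on it. Both are
required to be standard outside the disk. A \emph{concordance} is a bundle of
the same kind over $B\times[0,1]$.

Let $B$ be a finite polyhedron. By the Alexander trick there is a trivialization
$E\cong B\times\bR^4$ which is the identity outside the disk, and it is unique
up to concordance. In these coordinates a framing gives, for every small
$r\in(0,\frac12)$, charts
\[
\phi_{b,y}\colon\{x\in\bR^4:|x-y|<2r\}\to\bR^4,\qquad \phi_{b,y}(y)=0 .
\]
The map $(b,y,x)\mapsto(b,y,\phi_{b,y}(x))$ is an open embedding, and
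$\phi_{b,y}(x)=x-y$ if $|y|\ge2$. We usually omit $b$.

\subsection{The graph complex}
A graph is \emph{admissible} if it has no loops or multiple edges and all
valences are at least $3$. An orientation is an ordering of the edges up to even
permutation. Fix $k\ge2$; there are no admissible graphs for smaller $k$ in what
follows. Let $\cG^n$ be spanned over $\bQ$ by the isomorphism classes of
oriented admissible graphs with vertex set $V$ and $q$ edges, where
\[
q-|V|=k,\qquad 3q-4|V|=n .
\]
Reversing the orientation changes the sign. The differential
$\delta\colon\cG^n\to\cG^{n+1}$ is the sum of the admissible edge contractions,
where the contracted edge is first moved to the front of the ordering. Thus
$H^n(\cG)$ is the group $H^{n-k,2k}(\cG)$ of \cite{LX}. The graphs in $\cG^k$
are trivalent, and $\cA_k$ is dual to the space of cocycles in $\cG^k$ that are
combinations of connected graphs.

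All our graphs have at most $2k$ vertices. From now on $V$ ranges over the
nonempty sets with at most $2k$ elements.

\subsection{Configuration spaces of $\bR^4$}
Let $C_V$ be the space of injections $x\colon V\to\bR^4$, and let
$\theta_{ij}(x)\in S^3$ be the direction of $x_j-x_i$. Let $\bar C_V$ be the
Fulton--MacPherson blow-up of $(\bR^4)^V$ along its diagonals. For $|V|\ge2$,
let $F_V$ be the Fulton--MacPherson compactification of $C_V$ modulo
translations and dilations. We use the following standard facts
\cite{AS,Sinha1,LV}.
\begin{enumerate}
\item[(F1)] $\bar C_V$ and $F_V$ are smooth manifolds with corners, to which the
$\theta_{ij}$ extend smoothly. The manifold $F_V$ is compact, of dimension
$4|V|-5$. A point of $\bar C_V$ consists of \emph{positions} $x\in(\bR^4)^V$ and
a point $u_S\in F_S$ for every \emph{cluster} $S$. A cluster is a maximal set of
two or more labels with the same position.
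\item[(F2)] Let $V$ be partitioned into blocks $S$. Forgetting points identifies
the open subsets of $\bar C_V$ and $\prod_S\bar C_S$ in which different blocks
share no position.
\item[(F3)] The boundary faces are the images of the \emph{insertions}
$F_S\times\bar C_{V/S}\to\bar C_V$ and $F_S\times F_{V/S}\to F_V$. Here
$S\subset V$ and $|S|\ge2$, with $S\neq V$ in the second case. Nested insertions
are associative and disjoint ones commute. On such a face $\theta_{ij}$ is read
from the first factor if $i,j\in S$, and from the second otherwise.
\end{enumerate}
Orient $\bar C_V$ as $(\bR^4)^V$, and $F_V$ as the unit sphere of
$(\bR^4)^V/\bR^4$. Permutations preserve these orientations. The size of $S$ is
an inward normal coordinate on the face of $S$, so the boundary orientation of
each face is opposite to the product orientation in (F3).

Call a form on $(S^3)^e$ \emph{alternating} if permutations of the factors act
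on it by their sign, and \emph{even} if it is invariant under the antipodal map
of each factor. Antisymmetrizing a top form does not change its integral.

\begin{Lemma}[Kontsevich]\label{lem:vanish}
Let $\gamma$ be a graph on a set $S$, $|S|\geq 2$, with $e$ edges and no loops
or multiple edges. Suppose that $(|S|,e)\ne(2,1)$. Let
$\theta_\gamma\colon F_S\to(S^3)^e$ record the directions of the edges. Then
$\int_{F_S}\theta_\gamma^*\beta=0$ for every even alternating form $\beta$ of
degree $3e-1$ or $3e$.
\end{Lemma}

\begin{proof}
We may assume that $\beta$ has degree $4|S|-5$. Then $|S|\ge3$ and
$3e\le4|S|-4$, so some vertex $a$ has valence at most $2$. If its valence is $0$
or $1$, we can move $x_a$ along a line without changing $\theta_\gamma$, and so
$\theta_\gamma^*\beta=0$. Otherwise let $i,j$ be its neighbors. The substitution
$x_a\mapsto x_i+x_j-x_a$ has determinant $(-1)^4=1$. It defines an orientation
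preserving involution of an open subset of full measure in $F_S$, and it
exchanges the directions of the two edges at $a$, up to sign. It therefore takes
$\theta_\gamma^*\beta$ to its negative.
\end{proof}

\subsection{The smooth integral}\label{sec:smooth}
We recall the definition from \cite[Section~2]{Wa21}. Let $E$ be a framed smooth
disk bundle over a closed oriented smooth $n$-manifold $B$, and let
$\bar C_V(E)$ be the fiberwise version of $\bar C_V$. Allowing points to reach
infinity gives a compact manifold with corners $\hat C_V(E)$, with smooth
forgetful maps. Its faces are the collision faces $F_S\times\hat C_{V/S}(E)$ and
the faces at infinity $F_{A\sqcup\{*\}}\times\hat C_{V\setminus A}(E)$, for
$\emptyset\neq A\subset V$.

There is a smooth map $\vartheta\colon\partial\hat C_2(E)\to S^3$. It is given
by the framing on the collision face and by the limit of $\theta_{12}$ at
infinity. On the face of $A$, its values on the pairs that meet $A$ depend only
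on the factor $F_{A\sqcup\{*\}}$. Let $\vol$ be the round volume form of total
mass $1$, and let $\omega$ be a closed $3$-form on $\hat C_2(E)$ extending
$\vartheta^*\vol$. For a cocycle $\eta=\sum a_\Gamma\Gamma\in\cG^n$, the number
\begin{equation}\label{eq:smoothI}
\langle I_\eta(E),[B]\rangle=\sum_\Gamma a_\Gamma\int_{\hat C_{V(\Gamma)}(E)}\
\bigwedge_{ij\in E(\Gamma)}\omega_{ij}
\end{equation}
does not depend on $\omega$, and it defines the characteristic class $I_\eta$
\cite[Theorem~2.15]{Wa21}.

An unframed smooth bundle over $S^n$ acquires a framing, standard over the base
point, after pullback by a map of nonzero degree. Its invariant is the framed
one divided by that degree. Watanabe's theorem \cite[Theorem~1.1]{Wa21} states
that the resulting map
$I\colon\pi_k(\BDiff_\partial(D^4))\otimes\bR\to\cA_k\otimes\bR$ is surjective.

\section{Construction of the fundamental cycle}\label{sec:cycles}

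\subsection{Modules and their chains}
A \emph{module} $X$ consists of simplicial sets $X_V$, natural in bijections of
$V$, and natural insertion maps
$\iota_S\colon\Sing^\infty(F_S)\times X_{V/S}\to X_V$. As in (F3), nested
insertions must be associative and disjoint ones must commute. Here
$\Sing^\infty$ denotes smooth singular simplices. A space is regarded as its
singular simplicial set.

We use normalized chains and the shuffle product $\times$, which is associative
and graded commutative. All families of chains are assumed natural in
bijections. For families $a_S$ on $F_S$ and $c_V$ on $X_V$, put
\[
(a\circ c)_V=\sum_{S\subset V,\ |S|\ge2}(\iota_S)_*(a_S\times c_{V/S}).
\]
The same formula applies to families $c$ on $F$, with $c_V=0$ for $|V|=1$. If
all $a_S$ have odd degree, then
\begin{equation}\label{eq:prelie}
\partial(a\circ c)=(\partial a)\circ c-a\circ\partial c,\qquad
a\circ(a\circ c)=(a\circ a)\circ c .
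\end{equation}
The second identity holds because the terms with disjoint insertions cancel in
pairs.

\begin{Lemma}\label{lem:mu}
There is a family of smooth chains $\mu_S$, representing the fundamental classes
of $(F_S,\partial F_S)$, such that $\partial\mu+\mu\circ\mu=0$.
\end{Lemma}

\begin{proof}
Suppose that $\mu$ is defined on sets smaller than $V$. By \eqref{eq:prelie},
$-(\mu\circ\mu)_V$ is a cycle in $\partial F_V$. It has local degree $1$ on
every face, so it represents $[\partial F_V]$. Hence it bounds a smooth
fundamental chain of $F_V$. Average this chain over the permutations of $V$.
\end{proof}

Fix $\mu$. For a submodule $Y\subset X$, let $\cT_n(X,Y)$ be the space of
families of relative chains $c_V$ on $(X_V,Y_V)$ of degree $n+4|V|$. By
\eqref{eq:prelie} and Lemma~\ref{lem:mu},
\[
Dc=\partial c+\mu\circ c
\]
is a differential. The filtration by $|V|$ is finite, and its layers are the
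permutation invariant chains on $(X_V,Y_V)$. Taking invariants is exact over
$\bQ$, so we obtain the following.

\begin{Lemma}\label{lem:filtration}
A module map which is a homology isomorphism on each pair $(X_V,Y_V)$ induces an
isomorphism on $H_*\cT$. If $H_*(X_V,Y_V)=0$ for all $|V|\ge2$, then projection
to the one-point component is an isomorphism
$H_n\cT(X,Y)\cong H_{n+4}(X_1,Y_1)$.\qed
\end{Lemma}

\begin{Definition}\label{def:system}
A \emph{system over $B$} is a module $X$ with a decreasing family of submodules
$X^R$, $R>0$, such that $H_*(X_V,X_V^R)=0$ for $|V|\ge2$. It comes with
isomorphisms $H_{*+4}(X_1,X_1^R)\cong H_*(B)$, compatible as $R$ varies.
\end{Definition}

For a system, Lemma~\ref{lem:filtration} gives a canonical isomorphism
\begin{equation}\label{eq:fund}
H_n(B)\cong H_n\cT(X,X^R).
\end{equation}
This is our substitute for the fundamental classes of compactified configuration
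spaces.

\subsection{Observed configurations}
Let $E$ be a framed topological disk bundle over a finite polyhedron $B$, with
$r$ and $\phi$ as in Section~\ref{sec:framings}.

\begin{Definition}
An \emph{observed configuration} consists of a point $b\in B$, a point
$z=(x,(u_S))\in\bar C_V$, and \emph{observers} $y\in(\bR^4)^V$, such that
\[
|y_i-x_i|<r\quad\text{for all }i,\qquad y_i=y_j\quad\text{whenever }x_i=x_j .
\]
An element of $F_S$ is inserted by inserting it into $z$. The new points all
receive the observer of the point they replace.
\end{Definition}

The framing enters through the topology. For a partition $\pi$ of $V$, let
$X_\pi$ be the set of observed configurations in which $y$ is constant on each
block and different blocks share no position. For a block $S$ with observer
$y_S$, let $z_S\in\bar C_S$ have the positions $\phi_{b,y_S}(x_i)$, $i\in S$,
and the same infinitesimal configurations as $z$ on the clusters in $S$. The
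coordinates $(b,(y_S,z_S)_{S\in\pi})$ identify $X_\pi$ with an open subset of
\[
B\times\prod_{S\in\pi}(\bR^4\times\bar C_S),
\]
and we give $X_\pi$ this topology. An intersection
$X_{\pi_1}\cap\dots\cap X_{\pi_l}$ is an open subset of $X_\sigma$, where
$\sigma$ is the finest partition coarser than every $\pi_j$. By (F2), it
inherits the same topology from $X_\sigma$ and from each $X_{\pi_j}$. We may
therefore form the simplicial sets
\[
X_V=\bigcup_\pi\Sing(X_\pi),\qquad
X_V^R=\bigcup_\pi\Sing\bigl(X_\pi\cap\{\textstyle\max_i|x_i|>R\}\bigr).
\]
For a partition $\pi$ of $V/S$, insertion maps $F_S\times X_\pi$ continuously to
$X_{\tilde\pi}$, where $\tilde\pi$ is the preimage of $\pi$ in $V$. So $X$ is a
module and each $X^R$ is a submodule.

\begin{Proposition}\label{prop:system}
$X$ is a system over $B$.
\end{Proposition}

\begin{proof}
Let $Z_V$ be the space $X_\pi$ for the partition into singletons. It consists of
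the observed configurations with distinct positions, so it is the product of
$B\times C_V$ with one open ball for each observer.

Each intersection $U$ of spaces $X_\pi$ is open in the product of $B$ with a
manifold with boundary, and $U\cap Z_V$ is the part of $U$ lying over the
interior of that manifold. The inclusion $U\cap Z_V\subset U$ is a weak
equivalence, because a compact subset of $U$ can be pushed slightly along a
collar without leaving $U$. The same is true on the open set $\{\max|x_i|>R\}$.
By the Mayer--Vietoris sequence and induction on the number of pieces,
\[
H_*(X_V,X_V^R)\cong H_*\bigl(B\times C_V,\ B\times C_V^R\bigr),
\qquad C_V^R=C_V\cap\{\max|x_i|>R\}.
\]
For $|V|=1$ this group is $H_{*-4}(B)$. For $|V|\ge2$, the function $\max|x_i|$
is positive on $C_V$. The dilations $x\mapsto tx$, $t\ge1$, preserve $C_V^R$ and
eventually carry any compact subset of $C_V$ into it. So the group is zero.
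\end{proof}

\section{Construction of the propagator}\label{sec:prop}

Regard $S^3$ as the group of unit quaternions. For an even integer $N>0$ put
$h(v)=v^N$. This map satisfies $h(-v)=h(v)$ and multiplies every homotopy group
of $S^3$ by $N$. On the space $Z_2$ of observed pairs of distinct points, write
\[
s=|x_2-x_1|,\qquad \bar x=\tfrac12(x_1+x_2),\qquad \bar y=\tfrac12(y_1+y_2).
\]
If $s\le2r$, then $|x_i-\bar y|<2r$, so both points lie in the domain of
$\phi_{\bar y}$.

\begin{Definition}
A \emph{propagator} of degree $N$ is a continuous map $P\colon Z_2\to S^3$,
invariant under exchange of the two labels, such that
\begin{enumerate}
\item[(P1)] $P=h\,\theta_{12}(\phi_{\bar y}(x_1),\phi_{\bar y}(x_2))$ where
$s\le2r$;
\item[(P2)] $P=h\,\theta_{12}(x_1,x_2)$ where $s\ge1$ or $|\bar x|\ge3$.
\end{enumerate}
\end{Definition}

The two formulas agree where both apply, since $|\bar y|\ge2$ there.

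\begin{Lemma}\label{lem:exist}
Propagators exist. Any two have positive powers which are homotopic through
propagators.
\end{Lemma}

\begin{proof}
Use the coordinates $\bar x$, $s$, $b$, $\theta_{12}(x)$, $y_1-x_1$, $y_2-x_2$.
Exchanging the labels acts freely on the last three and fixes the others. It
remains to define $P$ on $\{|\bar x|\le3,\ 2r\le s\le1\}$. The quotient of this
region by the exchange is $D^5\times Y$ for a finite-dimensional polyhedron $Y$,
and $P$ is prescribed on $\partial D^5\times Y$.

Start with $N=2$ and extend over one relative skeleton at a time. The relative
cells have dimension $j+1\ge5$, so the obstructions lie in the finite groups
$\pi_j(S^3)$, $j\ge4$. Raising the map already constructed to the power
$|\pi_j(S^3)|$ kills them. The process ends after finitely many steps. For
uniqueness, raise both propagators to a common degree and apply the same
argument to $D^5\times[0,1]\times Y$.
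\end{proof}

We now assemble the values of $P$ on all pairs. Let $K_V=(S^3)^{\binom V2}$ with
the maximum metric. Make $K$ a module as follows. The result of inserting
$u\in F_S$ into $w\in K_{V/S}$ has coordinates $h\theta_{ij}(u)$ for $i,j\in S$,
and $w_{[i][j]}$ for the other pairs.

Let $L_V\subset K_V$ consist of those $w$ for which there are a nonempty
$A\subset V$ and a point $u\in F_{A\sqcup\{*\}}$ with
\begin{equation}\label{eq:L}
w_{ij}=h\theta_{ij}(u)\quad(i,j\in A),\qquad
w_{ij}=h\theta_{i*}(u)\quad(i\in A,\ j\notin A).
\end{equation}
This is a submodule: when inserting at a label of $A$, make the same insertion
into $u$, and otherwise keep $u$. Insertion does not increase distances, so the
open $\ve$-neighborhoods $L_V^\ve$ also form a submodule. A module map
$P\colon X\to K$ from a system is \emph{proper} if for every $\ve>0$ there is an
$R$ with $P(X^R)\subset L^\ve$.

\begin{Lemma}\label{lem:infinity}
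Given $\ve,R_0>0$, there is an $R$ with the following property. Let $x\in C_V$
satisfy $\max|x_i|>R$. Let $w\in K_V$ satisfy
$\dist(w_{ij},h\theta_{ij}(x))\le\ve$ whenever $|x_i|>R_0$. Then
$\dist(w,L_V)\le2\ve$.
\end{Lemma}

\begin{proof}
Take $\lambda$ large and $R=\lambda^{2k+1}R_0$. One of the intervals
$(\lambda^lR_0,\lambda^{l+1}R_0]$, $0\le l\le2k$, contains no $|x_i|$. Let $A$
be the set of labels whose norms lie above it. Let $u$ be the configuration
$(x_i)_{i\in A}$ together with $x_*=0$. For $i\in A$ and $j\notin A$ we have
$|x_j|<|x_i|/\lambda$. If $\lambda$ is large enough in terms of $\ve$ and $N$,
then $h\theta_{ij}(x)$ is within $\ve$ of $h\theta_{i*}(u)$. So $w$ satisfies
\eqref{eq:L} up to $2\ve$.
\end{proof}

\begin{Proposition}\label{prop:proper}
A propagator induces a proper module map $P\colon X\to K$.
\end{Proposition}

\begin{proof}
If $x_i\ne x_j$, let $P_{ij}=P(b,x_i,x_j,y_i,y_j)$. If $i,j$ lie in a cluster
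$S$, let $P_{ij}=h\theta_{ij}(u_S)$. These formulas commute with insertion and
relabeling. They are continuous on each $X_\pi$: for $i,j$ in different blocks
the first formula always applies, and for $i,j$ in one block $S$, (P1) gives
$P_{ij}=h\theta_{ij}(z_S)$.

By (P2), $P_{ij}=h\theta_{ij}(x)$ on $Z_V$ whenever $|x_i|>4$. Since
$Z_V\cap X_\pi$ is dense in $X_\pi$, Lemma~\ref{lem:infinity} shows that $P$ is
proper.
\end{proof}

\section{The Kontsevich integral of a topological family}\label{sec:integral}

\subsection{Degrees}
A graph $\Gamma$ on $V$ with $q$ ordered edges defines a coordinate projection
$\pr_\Gamma\colon K_V\to(S^3)^q$. Let $U_q\subset(S^3)^q$ be the complement of
the union of the sets $\pr_\Gamma(L_V)$, where $\Gamma$ runs over the admissible
graphs with $q$ ordered edges and $q-k$ vertices.

\begin{Lemma}\label{lem:U}
$U_q$ is open, connected, permutation invariant, and of full measure.
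\end{Lemma}

\begin{proof}
A set $A$ of vertices meets $q_A\ge\frac32|A|$ edges. Its contribution to
$\pr_\Gamma(L_V)$ is a smooth image of the compact manifold
$F_{A\sqcup\{*\}}\times(S^3)^{q-q_A}$, whose dimension is
$4|A|-1+3(q-q_A)\le3q-2$. A generic path avoids finitely many such images.
\end{proof}

For an alternating form $\alpha$ on $(S^3)^q$ and a family $c$ of smooth chains
on $K$, put
\[
\langle\Gamma,\alpha,c\rangle=\int_{c_{V(\Gamma)}}\pr_\Gamma^*\alpha .
\]
This depends only on the class of $\Gamma$ in $\cG$, and we extend it linearly.
Let $\alpha'$ be the alternating form on $(S^3)^{q-1}$ obtained by integrating
$\alpha$ over the first factor.

\begin{Lemma}\label{lem:stokes}
If $\alpha$ has degree $3q-1$ or $3q$, then
\[
\langle\Gamma,\alpha,Dc\rangle=\langle\Gamma,d\alpha,c\rangle
+N\langle\delta\Gamma,\alpha',c\rangle .
\]
\end{Lemma}

\begin{proof}
By Stokes' theorem, $\partial c$ gives the first term. Consider the term of
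$\mu\circ c$ indexed by $S$. Let $\gamma$ be the subgraph spanned by $S$, and
list its $e$ edges first. On $F_S\times K_{V/S}$ the map $\pr_\Gamma$ is the
product of $h^{\times e}\circ\theta_\gamma$ and $\pr_{\Gamma/S}$.

Pull $\alpha$ back by $h$ in the first $e$ factors and contract with vectors
tangent to the other factors. This gives even alternating forms on $(S^3)^e$, of
degree $3e-1$ or $3e$. Integrating a top form over $\mu_S$ is the same as
integrating it over $F_S$. By Fubini's theorem and Lemma~\ref{lem:vanish}, the
term vanishes unless $S$ consists of the two ends of an edge. In that case it is
$N\int_{c_{V/S}}\pr_{\Gamma/S}^*\alpha'$. This is zero if $\Gamma/S$ has a
double edge, because $\alpha'$ is alternating. The remaining terms add up to
$N\langle\delta\Gamma,\alpha',c\rangle$.
\end{proof}

Let $\eta\in\cG^n$ be a cocycle, whose graphs have $q$ edges, and let
$\xi\in\varprojlim_\ve H_n\cT(K,L^\ve)$. Choose a \emph{test form} $\alpha$,
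meaning an alternating $3q$-form of integral $1$ with compact support in $U_q$.
Choose $\ve$ so small that $\alpha$ vanishes on every $\pr_\Gamma(L_V^\ve)$.
Since $L_V^\ve$ is open in the manifold $K_V$, Lemma~\ref{lem:filtration} shows
that $H_*\cT(K,L^\ve)$ can be computed with smooth chains. Represent $\xi$ by a
smooth relative cycle $c$, and put
\[
\deg_\eta\xi=N^{-q}\langle\eta,\alpha,c\rangle .
\]

\begin{Proposition}\label{prop:degree}
The number $\deg_\eta\xi$ is independent of $\alpha$, $\ve$ and $c$. It is
rational, and it vanishes if $\eta$ is a coboundary. It is unchanged if $N$ is
replaced by $NM$ and $\xi$ by its image under the coordinatewise $M$-th power
map of $K$.
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{lem:stokes} three times. First, since $d\alpha=0$ and
$\delta\eta=0$, the pairing $\langle\eta,\alpha,-\rangle$ vanishes on
$D$-boundaries. It also vanishes on chains in $L^\ve$. This gives independence
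of $c$ and $\ve$.

Second, $U_q$ is connected, so two test forms differ by $d\beta$, where $\beta$
has compact support in $U_q$. We may antisymmetrize $\beta$. For small $\ve$ we
get $\langle\eta,d\beta,c\rangle=\langle\eta,\beta,Dc\rangle=0$, because $Dc$
lies in $L^\ve$.

Third, let $\eta=\delta\zeta$. Choose a point of $U_{q+1}$ all of whose
$q$-element subtuples lie in $U_q$. Let $\alpha$ be the antisymmetrization of a
bump form of integral $1$ near it. Then $\alpha'$ is a test form, and
$N\langle\eta,\alpha',c\rangle=\langle\zeta,\alpha,Dc\rangle=0$ for small $\ve$.

For rationality, fix a small $\ve$ and a cycle $c$. By Sard's theorem there is a
point, at distance more than $\ve$ from the complement of $U_q$, whose
permutations are regular values of all simplices of the chains
$\pr_{\Gamma*}c$ and miss their boundaries. Let $\alpha$ be an antisymmetrized
bump form near this point. Its integral over each simplex is then an integer
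divided by $q!$.

Finally, the $M$-th power map is a module map. It takes $L$ for $N$ to $L$ for
$NM$, and it pulls a test form back to $M^q$ times a test form.
\end{proof}

\subsection{Definition and invariance}
Let $X$ be a system over $B$ and let $P\colon X\to K$ be proper. By
\eqref{eq:fund} we have a homomorphism
\[
H_n(B)\cong\varprojlim_R H_n\cT(X,X^R)\xrightarrow{\ P_*\ }
\varprojlim_\ve H_n\cT(K,L^\ve)\xrightarrow{\ \deg_\eta\ }\bQ,
\]
that is, a class $J_\eta(X,P)\in H^n(B;\bQ)$. Suppose that $X'$ is a system over
$B'$ and that $f\colon X'\to X$ is a module map with $f(X'^R)\subset X^R$.
Suppose also that its one-point component induces the same map on homology as
$g\colon B'\to B$. Then, directly from the definition,
\begin{equation}\label{eq:natural}
J_\eta(X',P\circ f)=g^*J_\eta(X,P).
\end{equation}

\begin{Definition}
For a framed topological disk bundle $E$ over a finite polyhedron, put
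$I^{\Top}_\eta(E)=J_\eta(X,P)$, where $X$ is the system of observed
configurations and $P$ is a propagator.
\end{Definition}

\begin{Proposition}\label{prop:invariance}
The class $I^{\Top}_\eta(E)$ depends only on $E$, its framing and the cohomology
class of $\eta$. It is natural under pullback.
\end{Proposition}

\begin{proof}
Charts and propagators pull back along maps of bases, so \eqref{eq:natural}
gives naturality for the pulled-back choices. In particular, the two ends of a
family of choices over $B\times[0,1]$ give the same class. With
Lemma~\ref{lem:exist} and the last assertion of Proposition~\ref{prop:degree},
this proves independence of $P$. Decreasing $r$ gives a subsystem, to which a
propagator restricts, so \eqref{eq:natural} gives independence of $r$. Any two
trivializations of $E$ are concordant, so that choice does not matter either.
Coboundaries give zero by Proposition~\ref{prop:degree}.
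\end{proof}

For an arbitrary space $B$, the group $H_n(B)$ is the colimit of the groups
$H_n(B')$ over all maps $B'\to B$ from finite polyhedra. By naturality, the
classes of the pulled-back bundles define a class
$I^{\Top}_\eta(E)\in H^n(B;\bQ)$. This proves Theorem~\ref{thm:main}(1).

\begin{remark}
Lin and Xie also allow cocycles of decorated graphs. These give classes here
through the chain map that forgets the decoration.
\end{remark}

\section{Comparison with the smooth integral}\label{sec:compare}

\begin{Proposition}\label{prop:compare}
If $E$ is a framed smooth disk bundle, then $I^{\Top}_\eta(E)=I_\eta(E)$.
\end{Proposition}

\begin{proof}
By Thom's theorem, closed oriented smooth manifolds generate rational homology.
So we may assume that $B$ is such a manifold, connected and of dimension $n$,
and evaluate on $[B]$. Let $\tau$ be the smooth framing. The associated
microbundle framing is $\phi_y=\tau_y\circ\exp_y^{-1}$, for a fiberwise metric
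that is standard outside the disk. For small $r$ these charts are smooth for the
given smooth structure of $E$. We continue to use a topological trivialization
$E\cong B\times\bR^4$ to define $|x-y|$, $\bar x$, $\bar y$ and
$\theta_{ij}(x)$.

\smallskip\noindent
\emph{Step 1: removing the observers.}
Let $X'_V$ be the space of pairs $(z,y)$ with $z\in\bar C_V(E)$ and
$|y_i-x_i|<r$. The observers in a cluster are now allowed to differ. To insert
$u\in F_S$ at a point with position $x$ and observer $y$, transport $u$ to the
vertical tangent space at $x$ by $(d\phi_y)_x^{-1}$, and give the new points the
observer $y$. This makes $X'$ a module. There are module maps
\[
X\longrightarrow X'\longleftarrow\bar C(E).
\]
The first transports each $z_S$ by the smooth chart $\phi_{y_S}^{-1}$; it is
continuous on each $X_\pi$ by (F2). The second sets $y_i=x_i$, so that insertion
in $\bar C(E)$ is the usual one defined by $\tau$.

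With the submodules $\{\max|x_i|>R\}$, both $X'$ and $\bar C(E)$ are systems
over $B$. Indeed, the interior of $\bar C_V(E)$ is $B\times C_V$, and $X'_V$ is
the product of $\bar C_V(E)$ with balls, so the proof of
Proposition~\ref{prop:system} applies. Both maps induce the identity of
$H_*(B)$.

The chart $\phi_{\bar y}$ is smooth and varies continuously with $\bar y$ in the
$C^1$ topology. So (P1) extends $P$ continuously to $X'_2$. Applying $P$ to all
pairs gives a module map $X'\to K$ which extends the one on $X$, and it is
proper by Lemma~\ref{lem:infinity}. By \eqref{eq:natural},
\[
I^{\Top}_\eta(E)=J_\eta(X',P)=J_\eta(\bar C(E),P).
\]

\smallskip\noindent
\emph{Step 2: smoothing the propagator.}
By (P2), the restriction of $P$ to $\bar C_2(E)$ extends continuously to
$\hat C_2(E)$. Its boundary values are given by the smooth map
$h\circ\vartheta$. Exchanging the labels acts freely on $\hat C_2(E)$, so $P$ is
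homotopic, through symmetric maps and relative to the boundary, to a smooth map.
This homotopy $P_t$ defines a module map $[0,1]\times\bar C(E)\to K$. By
compactness, $\dist(P_t,P_0)\to0$ uniformly as either point tends to infinity,
so this module map is proper by Lemma~\ref{lem:infinity}. By \eqref{eq:natural},
we may assume that $P$ is smooth on $\hat C_2(E)$.

\smallskip\noindent
\emph{Step 3: the degree is an integral.}
Write $P_\Gamma=\pr_\Gamma\circ P\colon\hat C_V(E)\to(S^3)^q$. Let $c$ be a
smooth cycle in $\cT_n(\bar C(E),\bar C(E)^R)$ that corresponds to $[B]$. On the
connected manifold with boundary $\{\max|x_i|<R\}$, the chain $c_V$ represents a
multiple of the locally finite fundamental class. On the face where all the
points collide, its boundary is $-\mu_V\times c_1$, which has local degree $1$.
So the multiple is $1$.

If $\alpha$ is a test form and $R$ is large, $P_\Gamma^*\alpha$ has compact
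support in this region. Hence
\begin{equation}\label{eq:asintegral}
\langle I^{\Top}_\eta(E),[B]\rangle
=N^{-q}\sum_\Gamma a_\Gamma\int_{\hat C_{V(\Gamma)}(E)}P_\Gamma^*\alpha .
\end{equation}
Take $\alpha$ proportional to $\chi\cdot\vol^{\times q}$, and let the symmetric
cutoff function $\chi$ increase to $1$ on $U_q$. The complement of $U_q$ is a
null set, so the Jacobian of $P_\Gamma$ vanishes almost everywhere on its
preimage. By dominated convergence, \eqref{eq:asintegral} holds for
$\alpha=\vol^{\times q}$. Its right side is then the right side of
\eqref{eq:smoothI}, with $\omega$ replaced by $\omega_0=P^*\vol/N$.

\smallskip\noindent
\emph{Step 4: correcting the boundary values.}
On the boundary, $\omega_0$ equals $\vartheta^*\nu$ with $\nu=h^*\vol/N$, rather
than $\vartheta^*\vol$. The usual Stokes argument shows that this makes no
difference. Write $\vol-\nu=d\beta$ with $\beta$ even, and extend
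$\vartheta^*\beta$ to a symmetric form $\tilde\beta$ on $\hat C_2(E)$. The
closed form $\Omega=\omega_0+d(t\tilde\beta)$ on $[0,1]\times\hat C_2(E)$ is
$\omega_0$ at $t=0$, and at $t=1$ it is a permitted choice of $\omega$ in
\eqref{eq:smoothI}. Over $\partial\hat C_2(E)$ it is pulled back from the even
form $\nu+d(t\beta)$ on $[0,1]\times S^3$.

Apply Stokes' theorem to $\bigwedge_{ij}\Omega_{ij}$ on $[0,1]\times\hat C_V(E)$.
We must show that the side faces contribute zero in total.
\begin{itemize}
\item On the face at infinity of $A$, the edges meeting $A$ give a form of
degree at least $\frac92|A|$, pulled back from $[0,1]\times F_{A\sqcup\{*\}}$.
This manifold has dimension $4|A|$, so the form is zero.
\item On the collision face of $S$, the $e$ edges inside $S$ give the pullback
of a form $\beta_0(t)+dt\wedge\beta_1(t)$, where $\beta_0,\beta_1$ are even
alternating forms on $(S^3)^e$ of degrees $3e$ and $3e-1$. By
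Lemma~\ref{lem:vanish}, the face contributes zero unless $S$ consists of the two
ends of an edge.
\item On the face of an edge, integration over $F_S=S^3$ gives the factor $1$
and leaves the integral for the contracted graph. A double edge gives
$\Omega\wedge\Omega=0$. The other terms cancel in the sum over $\Gamma$, because
$\delta\eta=0$.
\end{itemize}
So $\omega_0$ and $\omega$ give the same value in \eqref{eq:smoothI}.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:integral}, and the framed case of (3) is
Proposition~\ref{prop:compare}.

Regard a point of $\Omega^4\Top(4)$ as a map $g\colon\bR^4\to\Top(4)$ equal to
the identity outside the disk. The formula $\phi_{g,y}(x)=g(y)(x-y)$ frames the
trivial disk bundle over $\Omega^4\Top(4)$. Pairing its class $I^{\Top}_\eta$
with the Hurewicz map gives a homomorphism
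\begin{equation}\label{eq:onpi}
\pi_{n+4}(\Top(4))\otimes\bQ=\pi_n(\Omega^4\Top(4))\otimes\bQ\longrightarrow\bQ,
\end{equation}
which is linear in $\eta$. For $n=k$, these homomorphisms together define
$I^{\Top}\colon\pi_{k+4}(\Top(4))\otimes\bQ\to\cA_k$.

By Kister's theorem \cite{Kister}, framings of the trivial disk bundle are
classified up to concordance by maps to $\Omega^4\Top(4)$. The scanning map $m$
is, by definition, the map that classifies the framing of the universal framed
smooth bundle in a topological trivialization. Naturality and
Proposition~\ref{prop:compare} therefore give $I^{\Top}\circ m_*=I$. In
particular $I$ takes rational values. It is surjective by Watanabe's theorem, so
$I^{\Top}$ is surjective. This proves (4).

It remains to treat formally smooth bundles over $S^n$, where $n\ge k\ge2$. By
the Alexander trick and Kister's theorem, their concordance classes are the
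homotopy classes of maps $S^n\to\Omega^4(\Top(4)/O(4))$. This loop space is
connected, because $\pi_4(\Top(4)/O(4))=0$ by Quinn's theorem
\cite{Quinn,GGHKP}. So the concordance classes form the group
$\pi_{n+4}(\Top(4)/O(4))$. Since $\pi_j(O(4))$ is finite for $j\ge4$, the map
\[
\pi_{n+4}(\Top(4))\otimes\bQ\longrightarrow\pi_{n+4}(\Top(4)/O(4))\otimes\bQ
\]
is an isomorphism. We define $I^{\Top}_\eta$ as the composite of its inverse
with \eqref{eq:onpi}, which proves (2).

Explicitly, one pulls the bundle back by a map of nonzero degree, chooses a
framing that is standard over the base point, and divides the framed invariant
by the degree. This is how $I_\eta$ was defined for unframed smooth bundles in
Section~\ref{sec:smooth}. So the remaining case of (3) also follows from
Proposition~\ref{prop:compare}.
\end{proof}

\end{document}
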